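\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm0}{Theorem}
\newtheorem{cor0}[thm0]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\Sm}{\mathbb S}
\newcommand{\cE}{\mathcal E}\newcommand{\cP}{\mathcal P}\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\mathbf e}\newcommand{\pa}{\partial}
\DeclareMathOperator\Tr{Tr}\DeclareMathOperator\ord{ord}\DeclareMathOperator\Ad{Ad}
\numberwithin{equation}{section}

\title[Roots of large order and orbifold pencils]{Roots of large order of Alexander polynomials and orbifold pencils on covers of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

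\begin{document}

\begin{abstract}
We determine the geometric origin of the roots of the Alexander polynomial of a plane curve whose order is large compared with the multiplicities of the singular points responsible for them. Every such root comes from an orbifold pencil on a cover of the plane of degree at most three, and degree three occurs. For irreducible curves with singularities of bounded multiplicity it follows that the Alexander polynomial is, up to cyclotomic factors of bounded order, the polynomial of a torus knot or a product of at most three binomials $t^n+1$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C\subset\PP^2$ be a reduced curve of degree $d$ and let $X_C=\PP^2\setminus C$. If $C$ has an equation $g^p+h^q=0$ with $p,q$ coprime, the pencil $[g^p:h^q]$ maps $X_C$ to an orbifold. This forces the polynomial
\[\Delta_{p,q}(t)=\frac{(t^{pq}-1)(t-1)}{(t^p-1)(t^q-1)}\]
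to divide the Alexander polynomial $\Delta_C$. A basic problem is to reverse this implication: which geometric structure is responsible for a given root of $\Delta_C$?

For the root $-1$ the answer is a pencil, by de Franchis' theorem (cf.~\cite{CC}). Roots of order $3$, $4$ and $6$ are related to pencils of elliptic type in \cite{CL,ACLd}, and this was extended to Mordell--Weil groups of isotrivial Jacobians in \cite{L2,Kl}. Orbifold pencils account for all components of characteristic varieties except isolated torsion points \cite{Ar,ACM}. But a root of $\Delta_C$ usually is such a point, and there is a character of order $10$ which comes from no pencil \cite{AC}. For roots of arbitrary order, the known results assume that an Albanese image is a curve. Kulikov \cite{Ku} assumes this for the cyclic covers of the plane branched along $C$. Artal, Cogolludo and Libgober \cite{ACL} assume it for a suitable factor of the Albanese variety. The Albanese image can be a surface \cite{To,ACL}.

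In this paper we solve the problem for roots of large order, with no assumption on the Albanese map or on the analytic type of the singularities. The pencils always exist, but one may have to solve a quadratic or cubic equation to see them.

Let $f(x,y)=0$ be an equation of $C$, the line at infinity being transversal to $C$. Let $V$ be a smooth projective model of $z^d=f$, and put $\e(\alpha)=\exp(2\pi i\alpha)$. For $\alpha\in\frac1d\ZZ$ with $0<\alpha<1$, let $H_\alpha$ be the space of holomorphic $1$-forms on $V$ which are $f^\alpha$ times a rational form on $\PP^2$. We call $\alpha$ the \emph{exponent} of these forms, and its denominator their \emph{order}. Let $\chi_\alpha$ be the monodromy character of $f^\alpha$.

For $0<\alpha<\frac12$ the form
\[\omega_\alpha(u)=u^{\alpha-1}(1-u)^{-1/2}\,du\]
is holomorphic on a cyclic Belyi cover $D_N$ of the $u$-line, where $N$ is the order of $\alpha$. This is the curve $v^2=1-s^N$ for $N$ odd, and $v^2=s(1-s^{N/2})$ for $N$ even. Suppose that $u$ is a nonconstant algebraic function of $x,y$ satisfying the quasi-toric relation
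\begin{equation}\label{Q}\tag{Q}
(u/f)^\alpha(1-u)^{1/2}\in\CC(x,y,u).
\end{equation}
This condition depends only on $N$. Taking the trace of $f^{-\alpha}\omega_\alpha(u)$ to $\CC(x,y)$ and multiplying by $f^\alpha$ gives an element of $H_\alpha$, which we denote by $\Tr\omega_\alpha(u)$. Our main result says that these traces are the only alternative to a single pencil.

\begin{thm0}\label{main}
For every $m$ there is $N_0=N_0(m)$ with the following property. Let $C$ be a reduced plane curve. Let $\cN$ be the set of $N\ge N_0$ such that $\e(1/N)$ is a root of $\Delta_C$, but not of the local Alexander polynomial of any point of multiplicity greater than $m$. If $\cN\neq\emptyset$, one of the following holds.
\begin{enumerate}
\item\label{one} All $H_\alpha$ of order in $\cN$ are pulled back by a single equivariant map from $V$ to a curve.
\item\label{two} There are two or three nonconstant algebraic functions $u_i$, permuted by conjugation over $\CC(x,y)$, such that for every $\alpha$ of order in $\cN$ the following holds. If $\alpha>\frac12$ then $H_\alpha=0$. If $\alpha<\frac12$ then $H_\alpha$ has a basis consisting of the forms $\Tr\omega_\alpha(u_i)$, one for each conjugacy class satisfying \eqref{Q}.
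\end{enumerate}
\end{thm0}

The constant does not depend on the degree of $C$ or on the number of its components. The singular points which do not have the root as a monodromy eigenvalue are arbitrary.

\begin{cor0}\label{pencil}
Let $\alpha$ have order in $\cN$. On some cover of $X_C$ of degree at most three, possibly branched, $\chi_\alpha$ is the pull-back by an orbifold pencil of a character with nonzero cohomology. If $\e(\alpha)$ is a multiple root of $\Delta_C$, such a pencil exists on $X_C$ itself.
\end{cor0}

We also obtain the shape of the Alexander polynomial of an irreducible curve.

\begin{cor0}\label{poly}
Let $C$ be irreducible, with all points of multiplicity at most $m$. Up to cyclotomic factors of order less than $N_0(m)$, the polynomial $\Delta_C$ is either $\Delta_{p,q}$ with $p,q$ coprime, or a product of at most three factors $t^{n_i}+1$ with $n_i$ odd.
\end{cor0}

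Covers cannot be avoided, even for the singularities considered in \cite[Theorem~3]{ACL}.

\begin{thm0}\label{example}
For every large odd $n$ there is an irreducible curve of degree $2n$, with only double points, for which Theorem~\ref{main}\eqref{two} holds with three conjugate functions $u_i$. The number $\e(1/2n)$ is a simple root of $\Delta_C$, and it is not accounted for by any orbifold pencil on $X_C$.
\end{thm0}

The proof of Theorem~\ref{main} gives no explicit value of $N_0$. We have not been able to decide whether $N_0$ can be chosen independently of $m$, and we do not treat characters taking different values on different meridians.

The starting point is the classical device of taking wedge products of eigenforms \cite{CC}, written as Jacobian syzygies (cf.~\cite{DS}). A root of large order has many conjugates close to $-1$, and the corresponding wedge products are polynomials of degree $o(d)$. We treat functions of degree $o(d)$ as coefficients, like the small functions of Nevanlinna theory. The condition $d\omega=0$ then becomes a linear differential system with $\alpha$ as a parameter. When this system splits, the character moves in a family and the structure theorem of \cite{Ar,ACM} produces the pencils. The other possibilities are excluded by Langer's inequality, with one exception. That case requires an arithmetic argument on monodromy.

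Section~\ref{prelim} collects the tools. Theorem~\ref{main} and its corollaries are proved in Section~\ref{proofs}, and Theorem~\ref{example} in Section~\ref{examples}.

\section{Preliminaries}\label{prelim}

\subsection{Alexander polynomials}
The multiplicity of $\e(\alpha)$ in $\Delta_C$ is the dimension of the eigenspace $H_\alpha\oplus\overline{H_{1-\alpha}}$ of $H^1(V,\CC)$. The same is true for any cover $z^M=f$ with $M\alpha\in\ZZ$, and all roots of $\Delta_C$ are $d$-th roots of unity \cite{L1}. Put $\theta=df/f$.

Let $D$ be the union of the line at infinity and a curve $h=0$, with $C\not\subset D$. Let $Y\to\PP^2$ be a normal finite cover, \'etale outside $D$. We write $V_Y$ for a smooth projective model of $V\times_{\PP^2}Y$. A form on $V_Y$ has exponent $\beta\in(0,1)$ if it is $f^\beta$ times a rational form on $Y$.

\begin{lem}\label{wedge}
Let $\omega\in H_\alpha$. Then $\omega=f^{\alpha-1}\xi$, where $\xi$ has polynomial coefficients of degree less than $(1-\alpha)d$, and
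\begin{equation}\label{E}
d\xi+(\alpha-1)\,\theta\wedge\xi=0.
\end{equation}
Let $\eta$ be a holomorphic $1$-form of exponent $\beta$ on $V_Y$, and write $\omega\wedge\eta=f^{\alpha+\beta-1}w\,dx\wedge dy$. Then $h^2w$ is integral over $\CC[x,y]$, and its order of growth at infinity is at most $(1-\alpha-\beta)d+2\deg h$. In particular $w=0$ if this number is negative.
\end{lem}

\begin{proof}
At a general point of a component of $C$ not in $D$, take local coordinates $f,t$. A holomorphic form of exponent $\beta$ is $f^\beta(a\,df/f+b\,dt)$ with $a,b$ regular. So $\xi$ and $w$ are regular there. The bound on $\xi$ holds because $V$ is unramified at infinity, and \eqref{E} says that $d\omega=0$. A holomorphic $2$-form on a branched cover has order greater than $-1$ along any curve, the order being measured by a local equation downstairs. Applied to the components of $D$, this gives the remaining assertions.
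\end{proof}

\begin{lem}\label{local}
Suppose that $Y=\PP^2$ and that $\e(\alpha),\e(\beta)$ are not roots of the local Alexander polynomial at a singular point $P$. Then $w\in(f,f_x,f_y)$ near $P$.
\end{lem}

\begin{proof}
The complement of $C$ in a Milnor ball has no cohomology with coefficients in $\chi_\alpha$ or $\chi_\beta$. So $\omega=d(f^\alpha g)$ and $\eta=d(f^\beta g')$ there. The primitives are bounded near the smooth points of $C$, hence $g,g'$ are holomorphic on the ball. Now expand the wedge product.
\end{proof}

\subsection{Orbifold pencils}
A \emph{pencil} is a map with connected general fibre onto a curve. An equivariant pencil on $V$ descends to an orbifold pencil on $X_C$ (cf.~\cite{ACL}). We say that a form \emph{comes from} given pencils on $V_Y$ if it is a sum of pull-backs of holomorphic forms by these pencils.

\begin{lem}\label{galois}
If $H_\alpha$ and $H_{1-\alpha}$ come from given pencils, so does every $H_\beta$ of the same order.
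\end{lem}

\begin{proof}
The classes in $H^1(V,\CC)$ lying in the sum of the cohomology groups of the bases form a subspace defined over $\QQ$. If it contains one eigenspace, it contains its conjugates.
\end{proof}

Let $U\subset Y$ be the preimage of $\PP^2\setminus(C\cup D)$. A \emph{line of forms} is a holomorphic family $\eta_z$ of multivalued closed holomorphic $1$-forms on $U$, parametrized by a connected Riemann surface, with two properties. First, $\pi_1(U)$ acts on $\eta_z$ through a character $\psi_z$, holomorphic in $z$. Second, $\psi_z$ is not constant in $z$.

\begin{lem}\label{lines}
Given $k$ lines of forms, there are at most $k$ equivariant pencils on $V_Y$ with the following property. If $\omega\in H_\alpha$ is a linear combination of members of these lines having character $\chi_\alpha$, then $\omega$ comes from these pencils.
\end{lem}

\begin{proof}
Consider one line, and let $c_z$ be the cocycle of periods of $\eta_z$. If $c_z$ is a coboundary for uncountably many $z$, it is one whenever $\psi_z\ne1$. Otherwise we use \cite[Theorem~1]{ACM}: every component of every characteristic variety of $U$, other than an isolated torsion point, is the pull-back of a component of the corresponding variety of an orbifold curve. Hence there is a pencil on $U$, with general fibre $F$, such that $\psi_z$ and $c_z$ are trivial on $\pi_1(F)$ for uncountably many $z$. This then holds for all $z$.

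Take the Stein factorizations on $V_Y$ of the pencils so obtained. On a Zariski open set, the class of $\omega$ is a sum of classes pulled back from open curves. By strictness of morphisms of mixed Hodge structures, these can be taken to be holomorphic classes on the complete curves.
\end{proof}

\subsection{Two estimates}
We need the following case of \cite[Theorem~0.3]{La}. Let $C'$ be a reduced curve on a smooth projective surface $S$. Suppose that it has $s$ singular points, all of multiplicity at most $m$, and components of geometric genera $g_i$. If a multiple of $K_S+C'/m$ is effective, then
\begin{equation}\label{langer}
(K_S+C'/m)^2\le 3\Bigl(c_2(S)+\frac1m\sum(2g_i-2)+\frac s4\Bigr).
\end{equation}

\begin{lem}\label{units}
Fix $c>0$. For $M$ large, the integers prime to $M$ in any interval of length $cM$ meet every coset of every subgroup of index at most two of $(\ZZ/M)^*$, and lie in no coset of a proper subgroup. Their differences have greatest common divisor $\gcd(M,2)$.
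\end{lem}

\begin{proof}
By inclusion and exclusion there are $(c+o(1))\varphi(M)$ such integers. By the P\'olya--Vinogradov inequality, a nontrivial character has sum $O(\sqrt M\log M)$ over them. This gives the first two assertions. For the last, inclusion and exclusion shows that at most a proportion $\frac12+o(1)$ of them lie in one class modulo an odd prime, modulo $4$, or, if $M$ is odd, modulo $2$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollaries \ref{pencil} and \ref{poly}}\label{proofs}

We prove Theorem~\ref{main} with the following addition to \eqref{two}.
\begin{itemize}
\item[$(*)$] The forms $\omega_\alpha(u_i)$ are linearly independent over $\CC$ for $\alpha=\frac14$, and for every other $\alpha$ with at most one exception.
\end{itemize}

\subsection{Small functions}
Suppose that the statement is false for some $m$. For each $n$ choose a curve violating it with $N_0=n$, and fix a nonprincipal ultrafilter. From now on all objects are sequences indexed by $n$, taken modulo the ultrafilter, and the index is omitted. Limits and the symbol $o$ refer to the ultrafilter. Assertions about an individual curve are meant for almost all $n$. ``Finitely many'' means a number independent of $n$. Alternative \eqref{one} fails, and we shall prove \eqref{two} and $(*)$.

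We work in an algebraic closure of the ultrapower of $\CC(x,y)$. The rational functions of degree $o(d)$ form a differential subfield. Let $\Sm$ be its algebraic closure, whose elements we call \emph{small}, and let $\Omega=\Sm\,dx+\Sm\,dy$. Let $\cP$ be the $\Sm$-span of the polynomials of degree at most $d/2+o(d)$. It is stable under differentiation. We regard its elements as rational sections of $\mathcal O(\lfloor d/2\rfloor)$, so their polar divisors have degree $o(d)$. When convenient we identify $2$-forms with functions by dividing by $dx\wedge dy$.

Finitely many nonzero small functions are defined on a cover $Y$ of bounded degree. There is a curve $D$ of degree $o(d)$ outside which $Y$ is \'etale and the functions are units. We enlarge $Y$ and $D$ as needed. Conversely, a function on $Y$ with polar divisor of degree $o(d)$ is small.

Call an exponent $\alpha$, and the forms in $H_\alpha$, \emph{central} if the order is in $\cN$ and $\alpha\to\frac12$. Every order in $\cN$ has infinitely many central exponents. Two independent holomorphic forms which are proportional define a pencil, by the Castelnuovo--de Franchis theorem, and all holomorphic forms proportional to them come from it. Since \eqref{one} fails, Lemma~\ref{galois} gives:
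\begin{equation}\label{nonprop}
\parbox{.85\textwidth}{even after finitely many exponents are discarded, the central forms are not all proportional.}
\end{equation}
Choose two which are not proportional, and let $\xi_1,\xi_2$ be the corresponding polynomial forms. Then $\xi_1\wedge\xi_2=w_0f\,dx\wedge dy$, with $w_0\neq0$ a small polynomial. We include its zeros in $D$. Put
\[\cE=\Sm\xi_1+\Sm\xi_2,\qquad \cM=\Omega\wedge\cE\subset\cP .\]
By \eqref{E}, $\theta\wedge\cE\subset\cP$. Lemma~\ref{wedge} and Cramer's rule give the following.

\begin{lem}\label{cramer}
Let $Y'\to\PP^2$ be any finite cover \'etale outside a curve of degree $o(d)$, and let $\eta$ be a holomorphic $1$-form of exponent $\beta$ on $V_{Y'}$. If $\lim\beta>\frac12$, then $\eta=0$. If $\beta\to\frac12$ and $Y'$ has bounded degree, then $\eta\in f^{\beta-1}\cE$.
\end{lem}

\subsection{Degrees on the curve}
Let $\Gamma$ be the normalization of the preimage in $Y$ of the components of $C$ not in $D$. Let $\Gamma_0\subset\Gamma$ be the finite set lying over $D$ or over singular points of $C$. Small functions have degree $o(d^2)$ on $\Gamma$. The hypothesis on multiplicities is used only in this subsection.

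\begin{lem}\label{slope}
\emph{(a)} The multiplicities of the map $\Gamma\to\PP^2$ at the points of $\Gamma_0$ have sum $o(d^2)$.

\emph{(b)} Let $\sigma,\nu\in\Omega$ be independent. If $\nu/\sigma$ has degree $o(d^2)$ on a union of components of $\Gamma$, the image of this union has degree $o(d)$.

\emph{(c)} No nonzero $\xi\in\cE$ is proportional to a nonzero $\sigma\in\Omega$.
\end{lem}

\begin{proof}
(a) Over $D$ this is B\'ezout's theorem. By Lemma~\ref{local}, a singular point outside $D$ has a monodromy eigenvalue of order in $\cN$. So its multiplicity is at most $m$ and its Milnor number tends to infinity. The Milnor numbers have sum at most $d^2$, so there are $o(d^2)$ such points.

(b) Suppose that the image $C'$ has degree $d'\ne o(d)$. On every branch through a point of multiplicity greater than $m$, Lemma~\ref{local} gives $\ord w_0\ge\min(\ord f_x,\ord f_y)$. Hence the $\delta$-invariants of $C'$ at these points have sum at most $d\deg w_0=o(d^2)$. Blow up until $C'$ is smooth over these points. The squares of the multiplicities of the centres have sum $o(d^2)$. So the resulting surface has $c_2=o(d^2)$, and $K+C'/m$ has square $d'^2/m^2-o(d^2)$ and is big. By \eqref{langer} and (a),
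\[\sum(2g_i-2)\ge d'^2/3m-o(d^2).\]
By (a), $dx$ and $dy$ have $o(d^2)$ common zeros on the normalization of $C'$. So the same lower bound holds for the degree of $dy/dx$. A M\"obius transformation with small coefficients changes degrees by $o(d^2)$, and we have a contradiction.

(c) The form $df\wedge\xi$ vanishes along $\Gamma$. Hence the components on which $\xi$ does not vanish are tangent to $\sigma$, and by (b) they have degree $o(d)$. A nonzero element of $\cP$ cannot vanish on all the remaining components, for reasons of degree.
\end{proof}

Call a nonzero $\xi\in\cE$ \emph{special} if $(\theta+\lambda)\wedge\xi=0$ for some $\lambda\in\Omega$. Then
\begin{equation}\label{special}
df+f\lambda=g\xi .
\end{equation}
Wedging with a second element of $\cE$ shows that $g\in\cP$. The form $\lambda$ is unique by Lemma~\ref{slope}(c). Neither $g$ nor $\xi$ vanishes on $\Gamma\setminus\Gamma_0$. Up to a divisor of degree $o(d)$, a common divisor of the coefficients of $\xi$ divides $f$. It therefore has degree $o(d)$, and we obtain a \emph{division property}: a form proportional to a special $\xi$, with coefficients in $\cP$, lies in $\Sm\xi$.

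\begin{lem}\label{ideal}
Let $\cK\subset\cP$ be a finite-dimensional subspace, stable under differentiation and containing the function $g$ of \eqref{special}. The common zeros of a basis of $\cK$ on $\Gamma$ have degree $o(d^2)$.
\end{lem}

\begin{proof}
By \eqref{special} all partial derivatives of $f$ lie in $\Sm f+\cK\cP$. So, up to a divisor of degree $o(d^2)$, the zeros in question are common zeros of the derivatives of order at most $m$ of the homogeneous equation of $C$. These lie over the points of multiplicity greater than $m$, where they are bounded by the zeros of $w_0$.
\end{proof}

\begin{lem}\label{toric}
Let $\xi$ be special, with $d\lambda=0$ and $d\xi=a\wedge\xi$ for some $a\in\Omega$. There is a nonzero $s\in\Sm$ with
\begin{equation}\label{dg}
dg+g(a+\lambda)=s\xi,\qquad g\,da=\bigl(ds+s(2a+\lambda)\bigr)\wedge\xi .
\end{equation}
Suppose that also $da=0$. Put $Z=f-g^2/2s$ and $u=f/Z$. Then
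\begin{equation}\label{pure}
\omega_\alpha(u)=f^{\alpha-1}p\,\xi,\qquad p=\sqrt{-2s}\,Z^{\frac12-\alpha},\qquad d\log p=(\alpha-1)\lambda-a .
\end{equation}
\end{lem}

\begin{proof}
The form $g\xi/f=\theta+\lambda$ is closed, so $(dg+g(a+\lambda))\wedge\xi=0$. The division property gives $s$. If $s=0$, Lemma~\ref{ideal} applies to $\cK=\Sm g$. This is absurd, since $g$ has at least $d^2/2-o(d^2)$ zeros on $\Gamma$. The second identity in \eqref{dg} is the differential of the first.

If $da=0$, then $d\log s=-2a-\lambda$ by Lemma~\ref{slope}(c). Hence $G=g^2/2s$ satisfies $dG+G\lambda=g\xi$, and $dZ=-Z\lambda$. Also $Z\neq0$, since $f$ is reduced. Now $d\log u=g\xi/f$ and $1-u=-G/Z$, which gives \eqref{pure}.
\end{proof}

If $d\lambda=da=0$ we call $\xi$ \emph{toric}. This property and the function $u$ depend only on the line $\Sm\xi$.

\subsection{The equation of closed forms}\label{system}
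The following statement is proved in this subsection and the next.

\begin{prop}\label{key}
There is a cover $Y'\to\PP^2$ of bounded degree, \'etale outside a curve of degree $o(d)$, such that all $H_\alpha$ of order in $\cN$ come from finitely many equivariant pencils on $V_{Y'}$.
\end{prop}

We study \eqref{E} for $\xi\in\cE$, with $\alpha$ as a parameter. By Lemmas~\ref{galois} and~\ref{lines} it suffices to show that the equation \emph{splits}. This means that, for all but finitely many $\alpha$, each solution is a sum of solutions in $\cE$ whose forms $f^{\alpha-1}\xi$ are constant multiples of members of finitely many fixed lines of forms.

\begin{lem}\label{rankone}
There is no $\xi(\alpha)\in\cE[\alpha]$ such that, for all but finitely many $\alpha$, the solutions of \eqref{E} in $\cE$ are multiples of $\xi(\alpha)$.
\end{lem}

\begin{proof}
We may assume that $\xi(\alpha)\ne0$ for every $\alpha\in\Sm$. If $p\,\xi(\alpha)$ is a nonzero solution, then $\lambda=d\log p$ satisfies
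\[\lambda\wedge\xi(\alpha)=-d\xi(\alpha)-(\alpha-1)\theta\wedge\xi(\alpha).\]
By Lemma~\ref{slope}(c) the left side is an injective function of $\lambda\in\Omega$ for every $\alpha\in\Sm$. So it has a left inverse which is polynomial in $\alpha$. There are solutions for infinitely many $\alpha$. Hence the equation holds identically for a polynomial $\lambda(\alpha)\in\Omega[\alpha]$, and $\lambda(\alpha)$ is closed. Thus $f^{\alpha-1}\exp(\int\lambda(\alpha))\,\xi(\alpha)$ is a line of forms. Lemma~\ref{lines} with $k=1$ contradicts \eqref{nonprop}.
\end{proof}

Modulo $\cM$, the maps $\xi\mapsto d\xi$ and $\xi\mapsto\theta\wedge\xi$ are $\Sm$-linear. If one of them were nonzero, \eqref{E} would impose a nontrivial linear condition on $\xi$, affine in $\alpha$. So Lemma~\ref{rankone} gives
\begin{equation}\label{closure}
d\cE\subset\cM,\qquad\theta\wedge\cE\subset\cM .
\end{equation}
The kernel of $\Omega\otimes\cE\to\cM$ contains no nonzero decomposable tensor, by Lemma~\ref{slope}(c). Hence $\dim\cM$ is $4$ or $3$.

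\subsubsection*{The case $\dim\cM=4$}
By \eqref{closure}, equation \eqref{E} is a system $dv=(\Psi_0+\alpha\Psi)v$ for the coordinates $v=(p,q)^t$ of $\xi$, with coefficients in $\Omega$. Its curvature vanishes identically in $\alpha$, by Lemma~\ref{rankone}. In particular the two components of $\Psi$ commute. They are not both scalar, as $\theta\notin\Omega$. So in a suitable basis the matrix of the system is
\[\begin{pmatrix}a_1+\alpha(\lambda+\nu)&b\\ b'&a_2+\alpha(\lambda-\nu)\end{pmatrix}
\quad\text{or}\quad
\begin{pmatrix}a_1+\alpha\lambda&b+\alpha\nu\\ b'&a_2+\alpha\lambda\end{pmatrix},\qquad\nu\ne0 .\]

In the first case flatness shows that $b\wedge\nu=b'\wedge\nu=0$ and that $a_1,a_2,\lambda,\nu$ are closed. If $b=b'=0$ the system splits. Otherwise we may reorder and rescale so that $b=\nu$. Then $db=(a_1-a_2)\wedge b$ gives $(a_1-a_2)\wedge\nu=0$.

In the second case flatness gives
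\[d\lambda=b'\wedge\nu=0,\qquad d\nu=(a_1-a_2)\wedge\nu,\qquad db'=(a_2-a_1)\wedge b'.\]
Suppose that $b'=0$. By Lemma~\ref{rankone} there are solutions with $q\ne0$ for two values of $\alpha$. The ratio $z=p/q$ satisfies $dz=(a_1-a_2)z+b+\alpha\nu$. Interpolation gives a small solution $z$ which is affine in $\alpha$, and the system splits. If $b'\ne0$, rescale so that $b'=\nu$. Then $d\nu=0=(a_1-a_2)\wedge\nu$. A substitution $p\mapsto p+cq$ makes $a_1=a_2$, and then flatness gives $b\wedge\nu=0$.

So the system either splits or has the form
\begin{equation}\label{normal}
dv=(a+\alpha\lambda)v+(A+\alpha J)\nu\,v .
\end{equation}
Here $a,\lambda,\nu$ are closed, $A$ and $J$ are traceless, $J$ is constant, and $\det(A+\alpha J)$ depends on $\alpha$. Flatness gives $dA\wedge\nu=0$. If $A$ is constant, the eigenvectors of $A+\alpha J$ split the system. The lines of forms are then parametrized by the normalized components of the curve $\kappa^2+\det(A+\alpha J)=0$. Nonconstant $A$ is treated in \S\ref{fibred}.

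\subsubsection*{The case $\dim\cM=3$}
Let $\xi,\xi'$ be any basis of $\cE$. There is a relation $\sigma\wedge\xi+\nu\wedge\xi'=0$, with $\sigma,\nu\in\Omega$ independent. Thus
\[\xi=P\sigma+Q\nu,\qquad\xi'=Q\sigma+R\nu,\qquad PR-Q^2=wf,\]
where $P,Q,R$ is a basis of $\cM$ and $w$ is small. Put $\cK=\Omega\wedge\xi=\Sm P+\Sm Q$. On $\Gamma$ consider the function
\[z=P/Q=Q/R=-\nu/\sigma .\]
By Lemma~\ref{slope}(b) its degree is not $o(d^2)$, and after enlarging $D$ it is not identically $0$ or $\infty$ on any component.

\begin{lem}\label{geodesic}
If $\xi$ is special, then $d\xi\in\Omega\wedge\xi$.
\end{lem}

\begin{proof}
Write $d\xi=a\wedge\xi+b\,\sigma\wedge\xi'$, and suppose that $b\in\Sm$ is not zero. Let $\rho,\rho'$ be the residues of $\xi/f,\xi'/f$ along $\Gamma$. Then $z=\rho/\rho'$ and $\rho=1/g$, so all zeros of $z$ lie in $\Gamma_0$.

By \eqref{closure}, $d(\xi/f)$ and $d(\xi'/f)$ are combinations of $\xi/f,\xi'/f$ with coefficients in $\Omega$. Taking residues gives $d\rho=(a+\lambda)\rho+b\sigma\rho'$, and a similar equation for $\rho'$. Since $\nu=-z\sigma$ on $\Gamma$, we get
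\[dz=(b+c_1z+c_2z^2+c_3z^3)\,\sigma,\qquad c_i\in\Sm .\]
Let $t$ be the sum of the absolute values of the orders of $b$ and of the nonzero $c_i$ at a zero of $z$. Either $\ord z\le t$, or $\ord z=1+\ord b+\ord\sigma$. At such a point $\ord\sigma=\min(\ord\sigma,\ord\nu)$. By Lemma~\ref{slope}(a), summing over $\Gamma_0$ gives $\deg z=o(d^2)$, a contradiction.
\end{proof}

\begin{lem}\label{simple}
If $\xi$ is special and $d\lambda=0$, then $g\notin\Omega\wedge\xi$, and $\xi$ is toric.
\end{lem}

\begin{proof}
By Lemma~\ref{geodesic} we have \eqref{dg}, so the first assertion implies the second. Suppose that $g\in\cK$. Let $\pa,\pa'$ be the derivations dual to $\sigma,\nu$, and write $[\pa,\pa']=c_0\pa+c\pa'$. Then
\[d(p\sigma+q\nu)=(\pa q-\pa'p-c_0p-cq)\,\sigma\wedge\nu.\]

\emph{Suppose first that $g\notin\Sm P$.} Adding a multiple of $\xi$ to $\xi'$, we may assume that $g\in\Sm Q$. Then $(\theta+\lambda)\wedge\xi'\in\Sm Q=\Sm\,\nu\wedge\xi'$, so $\xi'$ is special too. By \eqref{dg}, $\pa Q\in\cK$ and $\pa'Q\in\Sm Q$. Lemma~\ref{geodesic}, applied to $\xi$ and $\xi'$, gives $\pa'P\in\cK$ and $\pa R\in\Sm Q+\Sm R$. By \eqref{special},
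\[\pa(PR-Q^2)\in\Sm(PR-Q^2)+\Sm PQ.\]
Hence $R\,\pa P\in\Sm PR+Q\cK$. The division property for $\xi'$ gives $\pa P\in\cK$. So $\cK$ is stable under differentiation. But $P=z^2R$ and $Q=zR$ on $\Gamma$, which contradicts Lemma~\ref{ideal}.

\emph{Suppose now that $g\in\Sm P$.} Put $f_1=PR-Q^2$. Then
\begin{equation}\label{triple}
df_1+f_1\lambda_1=\epsilon P\xi,
\end{equation}
where $\lambda_1=\lambda-d\log w$ is closed and $\epsilon\ne0$ is small. By \eqref{dg} and Lemma~\ref{geodesic} there are small $a_0,a_1$ and $t\ne0$ with
\[\pa P=a_0P,\qquad\pa'P\equiv tQ,\quad\pa Q\equiv a_1Q\pmod{\Sm P}.\]
The two components of \eqref{triple}, together with the division property, give
\[\lambda_1(\pa)=-2a_1,\qquad\pa R\equiv(2a_1-a_0)R,\quad\pa'Q\equiv\tfrac t2R\pmod{\cK}.\]
The coefficients of $Q$ in $[\pa,\pa']P$ and in the identity $d(\epsilon P\xi/f_1)=0$ give
\begin{equation}\label{weights}
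\pa\log t=c+a_0-a_1,\qquad\pa\log\epsilon=2t+c+a_1-a_0 .
\end{equation}

Let $p\xi+q\xi'$ solve \eqref{E}. We differentiate $p,q$ by means of the flat connection $d-(\alpha-1)\lambda$, and put $\mu=\pa'q$. Dots will denote linear forms in $p,q,\mu$ with small coefficients independent of $\alpha$. The coefficients of $R,Q,P$ in \eqref{E} give
\[\pa q=kq,\qquad\pa p=lp+\mu+l'q,\qquad\pa'p=\alpha\epsilon q+\cdots,\]
where $k=c+\frac t2+a_0-2a_1$ and $l=c+t-a_1$. Here $l'$ is independent of $\alpha$, and $\mu$ does not occur in the last equation. It follows that $\pa\mu-(k+c)\mu$ is a fixed multiple of $q$. Computing $[\pa,\pa']p$ and using \eqref{weights}, we find
\[\pa'\mu=\alpha\epsilon(\pa\log\epsilon+k-l-c)\,q+\cdots=\tfrac32\alpha\epsilon t\,q+\cdots.\]
Computing $[\pa,\pa']\mu$ then gives
\[0=\tfrac32\alpha\epsilon t\,(\pa\log(\epsilon t)-2c)\,q+\cdots=3\alpha\epsilon t^2q+\cdots.\]
So $\alpha q=\cdots$. Applying $\pa'$ and substituting for $\alpha q$ gives $\alpha\mu=\cdots$. For all but finitely many $\alpha$ these two equations express $q$ as a multiple of $p$, rational in $\alpha$. This contradicts Lemma~\ref{rankone}.
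\end{proof}

We can now show that \eqref{E} splits. By \eqref{closure}, the equation for $p\xi+q\xi'$ says that
\[dp=\mu\sigma+L_1,\qquad dq=\mu\nu+L_2\]
for some function $\mu$, where the $1$-forms $L_i$ are linear in $p,q$ and affine in $\alpha$. Differentiating these equations determines $d\mu$. The vector $v=(p,q,\mu/\alpha)^t$ therefore satisfies a system
\[dv=(\alpha\Psi+\Psi_0+\alpha^{-1}\Psi_{-1})v .\]
Its curvature and the successive covariant derivatives of the curvature cut out a subspace $\mathcal J\subset\Sm(\alpha)^3$, on which the connection is flat. For all but finitely many $\alpha$, the solutions lie in the specialization of $\mathcal J$.

Take a basis of $\mathcal J$ which is regular and independent at $\alpha=\infty$. In it the connection matrix is $\alpha\Psi'+\Psi_0'+O(\alpha^{-1})$, where $\Psi'$ is a restriction of $\Psi$. Flatness gives $\Psi'\wedge\Psi'=0$ and $d\Psi'=\Psi'\wedge\Psi_0'+\Psi_0'\wedge\Psi'$. Adapt the basis to the generalized eigenspaces of $\Psi'$ and take traces of the diagonal blocks. This shows that each eigenvalue $\lambda\in\Omega$ of $\Psi'$ is closed.

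An eigenvector gives a nonzero $\eta\in\cE$ with $(\theta+\lambda)\wedge\eta=0$. If the eigenvalue were repeated, a second vector would give $\eta'\in\cE$ with $(\theta+\lambda)\wedge\eta'\in\Omega\wedge\eta$. This $\eta'$ is independent of $\eta$, because the first two entries of $\Psi(0,0,1)^t$ are the independent forms $\sigma,\nu$. That contradicts Lemma~\ref{simple}.

So there are $\dim\mathcal J$ distinct eigenvalues, and by the same lemma each gives a toric form. By \eqref{pure} these give $\dim\mathcal J$ lines of forms. Their vectors $v$ span $\mathcal J$, since as $\alpha\to\infty$ their directions tend to eigenvectors with distinct eigenvalues. Thus \eqref{E} splits.

\subsection{The fibred case}\label{fibred}
It remains to prove Proposition~\ref{key} for a system \eqref{normal} with $A$ nonconstant. Write $\xi(v)$ for the form with coordinates $v$. Now $A$ and $\nu$ are pulled back by a pencil on $Y$. Choose a Zariski open $Y^\circ\subset U$ on which this pencil is a locally trivial fibration over an affine curve $T$. Let $F$ be a general fibre and put $\pi=\pi_1(Y^\circ)$. Let $\rho_\alpha:\pi\to\mathrm{PGL}_2(\CC)$ be the projective monodromy of \eqref{normal}. It is entire in $\alpha$ and factors through $\pi_1(Y\setminus D)$.

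\emph{Step 1: $\rho_\alpha$ is unitary on an interval.}
There is $c>0$, independent of $n$, such that the coordinates of every form of order in $\cN$ with $|\alpha-\frac12|<3c$ satisfy \eqref{normal}. Otherwise the counterexamples closest to $\frac12$ would be central. Put $I=(\frac12-2c,\frac12-c)$. Fix $N\in\cN$, and let $\cA$ be the set of fractions of order $N$ in $I$. For $\alpha\in\cA$ we have $H_{1-\alpha}=0$ by Lemma~\ref{cramer}. So $H_\alpha$ is a full nonzero eigenspace of $H^1(V,\CC)$.

On $F$ the solutions are $v=\exp(\int a+\alpha\lambda)\,v_0$ with $v_0\in\CC^2$. The forms $f^{\alpha-1}\xi(v)|_F$ have the character $\psi_\alpha=\exp\int(a+\alpha(\theta+\lambda))$. For $\alpha\in\cA$ there is a rational solution, so $a+\alpha\lambda$ is a logarithmic differential on $F$. Hence $a|_F$ and $\lambda|_F$ have simple poles with real residues. By Lemma~\ref{units}, the periods of $\lambda|_F$ lie in $2\pi i\,(N/\gcd(N,2))\ZZ$ and those of $a|_F$ in $\pi i\ZZ$. Thus
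\[\psi_\alpha=\psi_0\cdot\e(\alpha)^\ell,\qquad\psi_0^2=1,\quad\ell:\pi_1(F)\to\ZZ .\]
The group $\pi$ acts on $H^1(F,\psi_\alpha)$ by conjugation. Our forms are closed, so their classes define a map $\iota_\alpha:\CC^2\to H^1(F,\psi_\alpha)$ which is equivariant for a lift of $\rho_\alpha$.

Let $t$ be a coordinate at a puncture of $F$. The forms vanish there to the order of $t^{\kappa(\alpha)}dt/t$ at least, where $\kappa$ is a real affine function. Equality holds for $v_0$ outside a line which is independent of $\alpha$. As in \eqref{nonprop}, each of the intervals $(\frac12-3c,\frac12-2c)$ and $(\frac12-c,\frac12-\frac c2)$ contains the exponents of two non-proportional forms of order in $\cN$. One of the two has $v_0$ outside that line. Since it is holomorphic, $\kappa>0$ at its exponent. Hence $\kappa>0$ on $I$.

So for $\alpha$ near $I$ the forms have primitives vanishing at the punctures. Thus $\iota_\alpha$ lifts holomorphically to $H^1_c(F,\psi_\alpha)$. Let $W_\alpha$ be the image of $H_c^1$ in $H^1$. For real $\alpha$ it carries the $\pi$-invariant Hermitian intersection form. For $\alpha\in I$, this form is $i\int_F\omega\wedge\bar\omega$ on our classes.

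In particular, for $\alpha\in I$ the kernel of $\iota_\alpha$ consists of the $v_0$ whose form vanishes on $F$. If nonzero, it is a line independent of $\alpha$ and flat over $T$ for all $\alpha\in I$. It is then stable under $J$, hence constant, contrary to Lemma~\ref{slope}(c). So $\iota_\alpha$ is injective, its image $S_\alpha$ is positive definite, and $\rho_\alpha$ is unitary for $\alpha\in I$.

\smallskip
In Steps 2--4 we assume that some $\rho_\alpha$ with $\alpha\in I$ has Zariski dense image, and we derive a contradiction.

\emph{Step 2: Galois symmetry.}
Put $\tau_\gamma(\alpha)=\operatorname{tr}\Ad\rho_\alpha(\gamma)$. The group $\pi_1(F)$ is free, so $\gamma\in\pi$ acts on cocycles by an invertible matrix over $\ZZ[\e(\pm\alpha)]$. Hence the entire function $\tau_\gamma$ is integral over this ring. It is therefore periodic, and a finite sum $\sum_{r\in\QQ}c_r\e(r\alpha)$.

Let $\alpha,\alpha'\in\cA$, and let $\varsigma\in\mathrm{Aut}(\CC)$ send $\e(\alpha)$ to $\e(\alpha')$. The Taylor expansion of $\iota$ at $\alpha$ gives a $\pi$-module $\hat S_\alpha$ of rank two in the cohomology of $F$ with coefficients in $\CC[[h]]$, twisted by $\psi_\alpha e^{h\ell}$. It lies in the image of $H^1_c$, and it is absolutely irreducible over $\CC((h))$. The Hermitian form extends to these coefficients, with $\bar h=-h$. Let $\varsigma$ act on coefficients, fixing $h$.

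We have $\varsigma H_\alpha=H_{\alpha'}$ in $H^1(V,\CC)$. So $\varsigma S_\alpha$ and $S_{\alpha'}$ share a vector of positive norm. The Hermitian pairing between $\varsigma\hat S_\alpha$ and $\hat S_{\alpha'}$ is thus nonzero, and these modules are isomorphic over $\CC((h))$. Comparing traces,
\[\varsigma\bigl(c_r\e(r\alpha)\bigr)=c_r\e(r\alpha').\]
Taking $\alpha=\alpha'$ shows that $c_r\e(r\alpha)\in\QQ(\e(1/N))$ for all $\alpha\in\cA$. If $c_r\ne0$, the roots of unity $\e(r(\alpha-\alpha'))$ lie in this field, and Lemma~\ref{units} gives $2r\in\ZZ$. So the $\tau_\gamma$ are Laurent polynomials in $\zeta=\e(\alpha/2)$. Applying $\varsigma$ to their coefficients gives
\begin{equation}\label{symmetry}
\tau_\gamma^\varsigma(\zeta)=\tau_\gamma(\pm\zeta),
\end{equation}
with a sign independent of $\gamma$. By Lemma~\ref{units} the automorphisms considered generate $\mathrm{Aut}(\CC)$, so \eqref{symmetry} holds for every $\varsigma$. The plus sign holds on a subgroup $G$ of index at most two.

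\emph{Step 3: walls.}
Choose $\gamma_1,\dots,\gamma_9$ such that the $\Ad\rho_\alpha(\gamma_i)$ are a basis of $\mathrm{End}(\mathfrak{sl}_2)$ for some $\alpha\in I$. Let $P_1,\dots,P_9$ be the leading principal minors of the matrix $(\tau_{\gamma_i\gamma_j^{-1}})$. They are nonzero Laurent polynomials fixed by $G$, and they are nonnegative on $I$. All $\tau_\gamma$ are real for real $\alpha$. For real $\alpha$ outside the zeros of the $P_j$, the representation $\rho_\alpha$ is unitary if and only if all $P_j>0$. Indeed, the matrix is the Gram matrix of an invariant quadratic form on the real span of the adjoint group.

Call $\alpha_0\in\RR$ a \emph{wall} if, near $\alpha_0$, the representation $\rho_\alpha$ is unitary on one side and not on the other. We claim that walls are rational.

Near an irrational $\alpha_0$, the punctures at which $\psi_\alpha$ is trivial are those at which it is trivial for all $\alpha$. So $W_\alpha$ and its Hodge decomposition vary real analytically. By analytic continuation, $\iota_\alpha$ has values in $W_\alpha$ and is generically injective. Take a general rational $\alpha$ on the unitary side, and extend $\psi_\alpha$ to a character of $\pi$ of finite order. Then $W_\alpha$ is a polarized variation of Hodge structure over $T$, and the image of $\iota_\alpha$ is an irreducible unitary subsystem. The Hodge decomposition of its isotypic component is flat \cite[Proposition~1.13]{D2}. So both Hodge components of $\iota_\alpha$ are equivariant. This is a real analytic identity, so it holds on the other side too. There, one of the components embeds $\rho_\alpha$ in a definite space. So $\alpha_0$ is not a wall, which proves the claim.

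At a wall some $P_j$ has a zero of odd order. The $G$-conjugates of the root of unity $\e(\alpha_0/2)$ are again zeros of odd order, so they avoid the arc $\e(I/2)$. By Lemma~\ref{units} the order of $\e(\alpha_0/2)$ is bounded in terms of $c$. Hence all walls lie in $\frac1M\ZZ$, for an even $M$ independent of $n$.

\emph{Step 4: $\rho_\alpha$ is unitary on all of $\RR$, outside a discrete set.}
Fix $\alpha\in\cA$. By Lemma~\ref{units}, the middle third of each interval $(\frac jM,\frac{j+1}M)$ contains a number $\beta$ with $\e(\beta/2)=\varsigma\e(\alpha/2)$ for some $\varsigma\in G$.

The local system of solutions of \eqref{normal} at $\alpha$ is embedded by $\iota_\alpha$ in the cohomology of the family of complete curves $z^N=f$ over $T$. It is unitary and has a nonzero invariant vector. So it is a sum of two characters of $\pi_1(Y\setminus D)$, and these have finite order \cite[4.2.8]{D1}. The same is then true of $\varsigma S_\alpha$. Let $Y'$ be the cover of $Y$ on which these characters become trivial. By the theorem of the fixed part \cite[4.1.1]{D1}, $\varsigma S_\alpha$ is in the image of the $\e(\beta)$-eigenspace of $H^1(V_{Y'},\CC)$. Since $\beta$ stays away from $\frac12\ZZ$, Lemma~\ref{cramer} shows that this eigenspace has a single Hodge type. So $\varsigma S_\alpha$ is definite.

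Therefore $\varsigma\hat S_\alpha$ has an orthonormal basis, up to an overall sign. Its adjoint traces are the Taylor series of the $\tau_\gamma$ at $\beta$, because $\varsigma\in G$. So the Taylor series of the $P_j$ at $\beta$ are sums of squares of real series, and $\rho$ is unitary near $\beta$. As $(\frac jM,\frac{j+1}M)$ contains no wall, the assertion of Step 4 follows.

We conclude by Kronecker's argument (cf.~\cite{BH}). Let $\alpha\in I$ be rational. By \eqref{symmetry} and Step 4, $\tau_\gamma(\alpha)$ is an algebraic integer with all its conjugates in $[-1,3]$. So $\rho_\alpha(\gamma)$ has finite order, and $\rho_\alpha(\pi)$ is finite by Schur's theorem. In a finite subgroup of $\mathrm{PGL}_2(\CC)$ the $60$-th powers commute. By analyticity they commute in $\rho_\alpha(\pi)$ for every $\alpha$. This contradicts Zariski density.

\emph{Step 5: conclusion.}
For every $\alpha\in I$ the closure of the image of $\rho_\alpha$ is a proper subgroup of $\mathrm{PU}(2)$. It has a subgroup of index at most $60$ contained in a torus. There are finitely many subgroups of such index in $\pi_1(Y\setminus D)$. So one of them, say $\pi'$, acts commutatively on the solutions for uncountably many $\alpha$, hence for all $\alpha$.

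A real analytic family of commuting unitary operators has an analytic basis of eigenvectors. So on the cover $Y'$ defined by $\pi'$ we get two lines of forms, parametrized by a neighbourhood of $I$. They span the solutions for each $\alpha\in I$. An invariant solution has invariant components. Lemmas~\ref{lines} and~\ref{galois} now give Proposition~\ref{key}.\qed

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{key}, each central form is a sum of holomorphic forms of the same exponent, pulled back by finitely many fixed pencils. Discarding finitely many exponents, we may assume that each pencil contributes for at least two central exponents $\alpha\ne\alpha'$. By Lemma~\ref{cramer} its contributions are $f^{\alpha-1}p\xi$ and $f^{\alpha'-1}p'\xi$, with $\xi\in\cE$ and $p,p'$ small. Equation \eqref{E} shows that $\xi$ is toric, with
\[\lambda=\frac{d\log(p/p')}{\alpha-\alpha'},\qquad a=(\alpha-1)\lambda-d\log p .\]
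By \eqref{pure} and Lemma~\ref{slope}(c), every central contribution of this pencil is a constant multiple of $\omega_\alpha(u)$. It is holomorphic, so it vanishes unless $\alpha<\frac12$.

Distinct toric lines give distinct eigenvalues of the matrix $\Psi$ of \S\ref{system}. So there are at most three of them, and three only if $\dim\cM=3$. By \eqref{nonprop} there are at least two. Let $u_i$ be the functions attached to all the toric lines $\Sm\eta_i$. They are permuted by conjugation over $\CC(x,y)$.

We check $(*)$. A linear relation must involve three forms. Three pairwise independent $1$-forms on a surface satisfy only one relation over the field of functions. So relations for two values of $\alpha$ would make $u_1/u_2$ constant, which is false. By \eqref{pure}, a relation for $\alpha=\frac14$ would make $Z_1/Z_2$ small. On $\Gamma$ we have $Z_i=-g_i^2/2s_i$ and $g_1\eta_1=g_2\eta_2$. So the function $z=g_2/g_1$ attached to the basis $\eta_1,\eta_2$ would have degree $o(d^2)$, which is also false.

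Thus, for all but finitely many central $\alpha$, every $\omega\in H_\alpha$ is uniquely a sum $\sum c_i\omega_\alpha(u_i)$. Conjugation over $\CC(x,y)$ fixes $f^{-\alpha}\omega$, so it permutes the terms $c_if^{-\alpha}\omega_\alpha(u_i)$. Hence $u_i$ satisfies \eqref{Q} whenever $c_i\ne0$, and $\omega$ is a combination of traces. Consequently, for each $N\in\cN$ the multiplicity of $\e(1/N)$ in $\Delta_C$ is the number of conjugacy classes satisfying \eqref{Q}.

It remains to see that the traces are independent for every $\alpha<\frac12$ of order $N$, for then they fill the eigenspace. A relation would give an element of the kernel of the equivariant map $H^1(D_N)^3\to H^1(V_Y)$ defined by the $u_i$, where $Y$ is now their splitting cover. This map is defined over $\QQ$. So there would be a relation for every $\alpha<\frac12$ of order $N$, contrary to $(*)$. This proves \eqref{two} and $(*)$, which is the required contradiction.
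\end{proof}

\begin{proof}[Proof of Corollary~\ref{pencil}]
In case \eqref{one} take the quotient of the pencil. In case \eqref{two} some $u=u_i$ satisfies \eqref{Q}. On the cover with function field $\CC(x,y,u)$, this relation says that $\chi_\alpha$ is the pull-back of the character of $u^\alpha(1-u)^{1/2}$. The latter is ramified at $0,1,\infty$, so it has nonzero cohomology on the orbifold whose indices are its local orders. The relation also shows that $u$ is an orbifold map outside $C$ and its base points. If the root is multiple, two conjugacy classes satisfy \eqref{Q}, and one of them consists of a rational function.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{poly}]
We may assume that $N_0>12$ and $\cN\neq\emptyset$. Here $\cN$ contains all orders $N\ge N_0$ of roots of $\Delta_C$.

In case \eqref{one} we argue as in \cite{Ku}. The base $\Sigma$ of the pencil is a cyclic cover of $\PP^1$, and $C$ lies over a totally ramified point. Every other branch point gives a multiple member of a pencil of plane curves with irreducible general member. The complement of the base points is simply connected, so the orbifold group of this pencil is trivial. Hence there are at most two such members, of coprime multiplicities. So $\Sigma$ has three branch points, of orders $p,q,pq$, and the deck transformation has characteristic polynomial $\Delta_{p,q}$ on $H^1(\Sigma)$.

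In case \eqref{two} fix $u_i$, and suppose that the set of $\alpha\in\QQ/\ZZ$ satisfying \eqref{Q} is not empty. It is a coset of a subgroup, and it is stable under $\alpha\mapsto-\alpha$. By $(*)$, its elements in $(0,\frac12)$ give roots of $\Delta_C$, with at most one exception, which is not $\frac14$. So the set is finite, and corresponds to the roots of some $t^n\pm1$. By Zariski's theorem \cite{Za}, no root of $\Delta_C$ has prime power order. For $t^n-1$ this forces $n\mid12$, so that $u_i$ contributes nothing of order at least $N_0$. For $t^n+1$ it forces $n$ to be odd.
\end{proof}

\section{Curves with double points}\label{examples}

The curves $g^p+h^q=0$ illustrate case \eqref{one} of Theorem~\ref{main}. For $n$ odd, the curve
\[G=t_1^{2n}+t_2^{2n}+t_3^{2n}-2(t_1^nt_2^n+t_2^nt_3^n+t_3^nt_1^n)=0\]
of \cite{Co} belongs to three independent orbifold pencils \cite[\S3]{ACL}. It illustrates case \eqref{two} with three rational functions. Its singularities are of type $\mathbb A_{n-1}$. To make the three functions conjugate we divide by the symmetric group.

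\begin{proof}[Proof of Theorem~\ref{example}]
Write $G=G_0(e_1,e_2,e_3)$ in terms of the elementary symmetric functions. Away from the origin, the surface $G_0=0$ in $\CC^3$ is unibranch and of multiplicity at most two, since the same is true of its preimage $G=0$. Substitute for $e_1,e_2,e_3$ general ternary forms of degrees $1,2,3$. By transversality we get a reduced curve $f=0$ of degree $2n$ with only unibranch double points. In particular it is irreducible.

The $t_i$ are now the roots of an irreducible cubic over $\CC(x,y)$. For $\{i,j,k\}=\{1,2,3\}$ put
\[u_i=-\frac{f}{4(t_jt_k)^n},\qquad\text{so that}\qquad 1-u_i=\frac{(t_j^n+t_k^n-t_i^n)^2}{4(t_jt_k)^n}.\]
These conjugate functions satisfy \eqref{Q} for $\alpha=a/2n$ with $a$ odd. Since $u_i/u_j=(t_i/t_j)^n$, they define three distinct foliations. As in the proof of $(*)$, $\Tr\omega_\alpha(u_1)\ne0$ for all such $\alpha<\frac12$ with at most one exception. So $2n\in\cN$ for $m=2$ and $n$ large.

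Suppose that these traces could be expressed through at most three pencils other than the triple of foliations $du_i=0$. We would get a web of at most six foliations with a nontrivial abelian relation for almost every $\alpha<\frac12$ of order $2n$. These relations lie in different eigenspaces, so they are independent. For large $n$ this contradicts Bol's bound $\binom52$ for the rank of such a web (cf.~\cite{PP}).

Hence Theorem~\ref{main}\eqref{two} holds with three conjugate functions, and $\e(1/2n)$ is a simple root. If an orbifold pencil on $X_C$ accounted for this root, all the traces of order $2n$ would come from a single pencil. We have just excluded this.
\end{proof}

\end{document}
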